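\documentclass[11pt]{article}
\usepackage[margin=0.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\usepackage[capitalize,nameinlink]{cleveref}

\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\RR}{\mathbb R}
\newcommand{\I}{\mathcal I}
\newcommand{\eps}{\varepsilon}
\newcommand{\vocab}[1]{\textbf{\boldmath #1}}
\DeclareMathOperator{\Leb}{Leb}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{High-dimensional permutons and the number of\\ partial orders of a given dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A partial order has dimension at most $d$ if it is the intersection of $d$ linear orders. The asymptotic number and the typical shape of such orders have long been known for $d=2$.

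We use $d$-dimensional permutons to treat every $d$. We show that there are $n!^d e^{-\gamma_d n+o(n)}$ such orders on $n$ labeled elements, where $\gamma_d$ is the minimum of an explicit functional on $d$-dimensional permutons. We also prove a large deviation principle for the shape of a uniform one.

For every $d\ge3$, and in contrast with $d=2$, a uniform order of dimension $d$ turns out to be macroscopically different from the intersection of $d$ independent uniform linear orders. For instance, its proportion of comparable pairs is bounded below by a constant that does not depend on $d$. Finally, we show that the number of orders is $(\Theta(n/d))^{dn}$, uniformly in $2\le d\le n$.
\end{abstract}

\tableofcontents

\section{Introduction}

Permutons describe the macroscopic shape of large permutations; see \cite{BFW} for a survey. Borga and Lin \cite{BL} extended them to all dimensions, and we start by recalling their definitions in a form suited to this paper.

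Let $R=(<_1,\dots,<_d)$ be a tuple of linear orders on a set $V$ of size $n$, and let $r_j(v)\in[n]$ be the rank of $v$ in $<_j$. After forgetting the labels, $R$ is a \vocab{$d$-dimensional permutation}. We associate with it the uniform probability measure $\mu_R$ on
\[
\bigcup_{v\in V}\ \prod_{j=1}^d\Big(\frac{r_j(v)-1}{n},\frac{r_j(v)}{n}\Big].
\]
This measure is a \vocab{$d$-permuton}, that is, a probability measure on $[0,1]^d$ with uniform one-dimensional marginals. The space of $d$-permutons carries the weak topology.

Tuples of linear orders have been studied since Dushnik and Miller \cite{DM} as representations of partially ordered sets (posets). The tuple $R$ is a \vocab{realizer} of the poset $P$ if
\[
u<_Pv\iff u<_jv\ \text{ for all } j\in[d],
\]
and $P$ has \vocab{dimension at most $d$} if it has a realizer with $d$ orders. Schnyder woods, one of the two examples in \cite{BL}, come from this theory: they prove that a graph is planar exactly when its incidence poset has dimension at most three \cite{Sch}.

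Let $N_d(n)$ be the number of posets on $[n]$ of dimension at most $d$. There are two natural ways to pick one at random. The \vocab{uniform poset} $P_{d,n}$ gives equal weight to each of them. The \vocab{random $d$-order} of Winkler \cite{Win85} is the intersection of $d$ independent uniform linear orders; it is the model studied in most of the literature, see \cite{Bri}. For $d=2$ the two models are essentially equivalent. Winkler \cite{Win91} showed that a typical poset of dimension two has only boundedly many realizers, and that
\[
N_2(n)\sim \frac{n!^2}{2\sqrt e};
\]
see also \cite{ES} for the unlabeled count. For $d\ge 3$ one has $N_d(n)=n^{(d+o(1))n}$; see \cite{AS,Sau} for estimates of this type. To our knowledge, the exponential factor in $N_d(n)$ has not been determined for any $d\ge3$, and nothing has been proved about the shape of $P_{d,n}$.

The first goal of this paper is to determine that exponential factor for every $d$, together with the exponential cost of every shape (\cref{sec:main1}). The second goal is to compare the two models and to let $d$ grow with $n$ (\cref{sec:main2}).

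\subsection{Enumeration and large deviations in a fixed dimension}\label{sec:main1}

For two points of $[0,1]^k$, write $y\prec y'$ if $y_i<y'_i$ for all $i$. We call the points \vocab{comparable}, and write $y\sim y'$, if $y\prec y'$ or $y'\prec y$.

\begin{definition}\label{def:rate}
Let $d\ge2$. For a nonzero finite measure $\zeta$ on $[0,1]^{d-1}$, let $z(\zeta)\in(0,\infty]$ be the smallest positive zero (or $\infty$ if there is none) of the entire function
\[
M_\zeta(z)=\sum_{k\ge0}\frac{(-z)^k}{k!}\,\zeta^{\otimes k}\big(\{(y_1,\dots,y_k):\text{no two of the $y_i$ are comparable}\}\big).
\]
For a probability measure $p$ on $[0,1]^{d-1}$, set
\[
\ell(p)=\sup_f\Big\{\int f\,dp+\log z(e^fp)\Big\},
\]
where $f$ ranges over bounded measurable functions.

Let $\mu$ be a $d$-permuton with a density, also denoted by $\mu$. Its \vocab{slice} $\mu^j_t$ is the conditional law of the other $d-1$ coordinates given $x_j=t$. We define
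\begin{equation}\label{eq:rate}
\I(\mu)=H(\mu)+\sum_{j=1}^d\int_0^1\ell(\mu^j_t)\,dt,\qquad\text{where}\quad H(\mu)=\int_{[0,1]^d}\mu\log\mu .
\end{equation}
If $\mu$ has no density, we set $H(\mu)=\I(\mu)=\infty$.
\end{definition}

All terms in \eqref{eq:rate} are nonnegative. The entropy $H(\mu)$ is the cost of the shape $\mu$ for a uniform tuple of orders, and the terms $\ell(\mu^j_t)$ measure the information lost in passing from the tuple to the poset. As an example, for $d=3$ the function $M_{\Leb}(z)=\sum_k(-z)^k/k!^2$ is the Bessel function $J_0(2\sqrt z)$.

\begin{theorem}\label{thm:count}
For every $d\ge2$, the functional $\I$ is lower semicontinuous and has a finite minimum $\gamma_d$ on the space of $d$-permutons. As $n\to\infty$,
\[
N_d(n)=n!^d\,\exp\big(-\gamma_d\,n+o(n)\big).
\]
Moreover, $\gamma_2=0$, and $\gamma_d>0$ for all $d\ge3$.
\end{theorem}

A poset can have exponentially many realizers. The next result holds no matter how one of them is selected.

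\begin{theorem}\label{thm:ldp}
Fix $d\ge2$. Choose a realizer of $P_{d,n}$ by any rule, and let $R_n$ be obtained by permuting its $d$ orders uniformly at random. Then $\mu_{R_n}$ satisfies a large deviation principle with speed $n$ and rate function $\I-\gamma_d$. That is, for every closed set $F$ and every open set $U$ of $d$-permutons,
\[
\limsup_{n\to\infty}\frac1n\log\PP(\mu_{R_n}\in F)\le\gamma_d-\inf_F\I,\qquad
\liminf_{n\to\infty}\frac1n\log\PP(\mu_{R_n}\in U)\ge\gamma_d-\inf_U\I .
\]
In particular, every subsequential limit in distribution of $\mu_{R_n}$ is almost surely a minimizer of $\I$.
\end{theorem}

Both theorems are proved in \cref{sec:ldp}.

\subsection{Typical posets, and growing dimension}\label{sec:main2}

The orders defining a random $d$-order converge to the Lebesgue permuton, and each pair of elements is comparable with probability $2^{1-d}$. The uniform poset behaves differently in both respects.

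\begin{theorem}\label{thm:typical}
The following statements hold.
\begin{enumerate}[(1)]
\item For every $d\ge3$, Lebesgue measure is not a minimizer of $\I$. There is a neighborhood $U$ of Lebesgue measure such that, with probability $1-e^{-\Omega(n)}$, no realizer of $P_{d,n}$ has its permuton in $U$. In particular, the total variation distance between $P_{d,n}$ and the random $d$-order tends to $1$.
\item There is an absolute constant $c>0$ such that, for every fixed $d\ge2$, the poset $P_{d,n}$ has at least $cn^2$ comparable pairs with probability $1-e^{-\Omega(n)}$.
\end{enumerate}
\end{theorem}

Our last result holds in all dimensions at once.

\begin{theorem}\label{thm:uniform}
For all $2\le d\le n$,
\[
\Big(\frac{n}{22\,d}\Big)^{dn}\le N_d(n)\le\Big(\frac{98\,n}{d}\Big)^{dn}.
\]
In particular, $\gamma_d=d\log d+O(d)$.
\end{theorem}

These bounds connect the range of fixed $d$ with the count $2^{n^2/4+o(n^2)}$ of all posets \cite{KR}. For instance, they show by counting alone that almost all posets have dimension linear in $n$, whereas the bound $N_d(n)\le n!^d$ only gives order $n/\log n$. The sharp value $(1+o(1))n/4$ is due to Erd\H os, Kierstead and Trotter \cite{EKT}.

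\subsection{Outline, key ideas for the proofs, and final remarks}

Suppose that $u$ and $v$ are consecutive in $<_j$. Exchanging them changes the poset exactly when the other $d-1$ orders all agree on $u$ and $v$. This always happens for $d=2$, but fails with positive probability for $d\ge3$. Locally, the poset therefore remembers $<_j$ only up to commutations, or equivalently as an acyclic orientation of a comparability graph. This is why the M\"obius function $M_\zeta$ of Cartier and Foata \cite{CF} appears. We study it in \cref{sec:rate}.

In \cref{sec:comb} we cut each order into windows of bounded size and count orientations window by window. This gives an upper bound on the number of posets. For a matching lower bound, the windows must be readable from the poset. We arrange this by adding a small \emph{frame} of new elements. Since the count is superexponential, the frame has to carry nearly full entropy itself, and we build it from four groups of elements that measure one another cyclically. Auxiliary elements that locate the other ones also appear in the lower bounds of \cite{MM,Sau}.

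\cref{sec:ldp} proves \cref{thm:count,thm:ldp}. \cref{sec:uniform} proves \cref{thm:uniform}, and \cref{sec:typical} proves \cref{thm:typical}.

\begin{remark}
We do not prove that the minimizer of $\I$ is unique when $d\ge3$, and we do not have a closed form for $\gamma_d$. Our results therefore identify the possible permuton limits of $P_{d,n}$, but do not give convergence along the whole sequence. A proof of uniqueness would give it, by \cref{thm:ldp}.
\end{remark}

We close with related work. For $d=2$ we have $\I=H$, the rate function of a uniform permutation \cite{Tra,Muk,KKRW}. Large deviations for pattern-avoiding permutations are studied in \cite{BDFKM}, and the limit shape of uniform antichains in $[0,1]^d$ in \cite{EP}. The closest enumerative analogue of \cref{thm:count} that we know concerns interval orders, whose exponential factor is given by an exact generating function \cite{Zag,BK}.

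\section{The rate function}\label{sec:rate}

We use the following facts from \cite[Section 2.1]{BL}. The space of $d$-permutons is compact, and it is metrized by the uniform distance $\dist$ between distribution functions. Pattern frequencies are continuous, and the frequencies of a fixed pattern in $R$ and in $\mu_R$ differ by $O(1/n)$. Finally, the $d$-permutation formed by $n$ iid points with law $\mu$ converges almost surely to $\mu$.

We also note that deleting $r$ of the $n$ elements of a tuple $R$ moves $\mu_R$ by $O_d(r/n)$ in the distance $\dist$.

\subsection{Acyclic orientations}

Let $a(G)$ be the number of acyclic orientations of a graph $G$. They are exactly the orientations induced by linear orders of the vertices. For $y=(y_1,\dots,y_K)$ with $y_i\in[0,1]^{d-1}$, let $G(y)$ be the graph on $[K]$ joining $i$ and $i'$ when $y_i\sim y_{i'}$. Set
\[
w_K(y)=\frac{a(G(y))}{K!}\in\Big[\frac1{K!},1\Big],\qquad b_K(\zeta)=\int w_K\,d\zeta^{\otimes K},\qquad b_0(\zeta)=1 .
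\]
The next lemma is a continuous version of classical identities \cite{CF,Sta}.

\begin{lemma}\label{lem:mobius}
The number $z(\zeta)$ is the radius of convergence of $\sum_Kb_K(\zeta)z^K$, and
\[
\log z(\zeta)=\lim_{K\to\infty}-\frac1K\log b_K(\zeta)=\sup_{K\ge1}-\frac1K\log b_K(\zeta).
\]
\end{lemma}

\begin{proof}
An acyclic orientation of a nonempty graph has a nonempty set of sources. Summing $(-1)^{|S|}$ over orientations and over subsets $S$ of their sources gives
\[
\sum_{S\text{ independent}}(-1)^{|S|}a(G-S)=0 .
\]
After integration, this says that $\sum_Kb_K(\zeta)z^K=1/M_\zeta(z)$. The coefficients are positive, so the first claim follows from Pringsheim's theorem.

Now let $G$ have $K+K'$ vertices. An acyclic orientation is determined by the set $S$ of the first $K$ vertices in an order inducing it, together with its restrictions to $S$ and $S^c$. Hence $a(G)\le\sum_{|S|=K}a(G[S])\,a(G[S^c])$. This gives $b_{K+K'}\le b_Kb_{K'}$, and Fekete's lemma concludes the proof.
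\end{proof}

The following bound is needed only in \cref{sec:typical}. Its proof is the standard tree estimate from cluster expansions; see \cite{KP}.

\begin{lemma}\label{lem:degree}
Let $p$ be a probability measure on $[0,1]^{d-1}$ and let $\rho(y)=p(\{y':y'\sim y\})$. Then $\ell(p)\ge-1-\int\log\rho\,dp$.
\end{lemma}

\begin{proof}
Fix $\eta>0$ and set
\[
\nu=\frac{p}{\rho+\eta},\qquad \phi(y)=\nu(\{y':y'\sim y\}),\qquad \zeta=e^{-\phi}\nu .
\]
Let $T_h(y)$ be the exponential generating function of labeled trees of height at most $h$ rooted at $y$, where edges must join comparable points and non-root vertices are integrated against $\zeta$. Then $T_0=1$ and $T_{h+1}(y)=\exp\big(\int_{y'\sim y}T_h\,d\zeta\big)$. By induction, $T_h\le e^{\phi}$ for all $h$. The generating function of rooted forests is therefore at most $\exp(\int e^\phi d\zeta)<\infty$.

By \cite{Sta,Whi}, $a(G)$ counts the spanning forests of $G$ with no broken circuit, so it is at most the number of rooted spanning forests. Thus $\sum_Kb_K(\zeta)<\infty$, and $z(\zeta)\ge1$.

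We have $\zeta=e^fp$ for the bounded function $f=-\phi-\log(\rho+\eta)$. Since $\int\phi\,dp=\int\rho\,d\nu\le1$, we get $\ell(p)\ge-1-\int\log(\rho+\eta)\,dp$. Now let $\eta\to0$.
\end{proof}

\subsection{Finite-dimensional approximations}

Fix $K\ge2$. A \vocab{weight} on a measurable space $\Sigma$ is a symmetric measurable function $w:\Sigma^K\to[1/K!,1]$. For a probability measure $p$ on $\Sigma$, define
\begin{equation}\label{eq:L}
L(p,w)=\sup_{0\le f\le\log K!}\Big\{\int f\,dp-\frac1K\log\int w(y)\,e^{f(y_1)+\dots+f(y_K)}\,p^{\otimes K}(dy)\Big\}.
\end{equation}
The expression in braces does not change when a constant is added to $f$. Taking $f=0$ shows that $L\ge0$. The integrands in \eqref{eq:L} are bounded, and the second one is bounded away from zero, so
\begin{equation}\label{eq:lip}
|L(p,w)-L(p',w')|\le C_K\big(\|p-p'\|_{TV}+p^{\otimes K}(w\ne w')\big).
\end{equation}

Write $\ell_K(p)=L(p,w_K)$. Every bounded $f$ is allowed in \eqref{eq:L}, up to a constant, once $K$ is large. So \cref{lem:mobius} gives
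\begin{equation}\label{eq:ellK}
0\le\ell_K(p)\le\ell(p),\qquad\lim_{K\to\infty}\ell_K(p)=\ell(p).
\end{equation}
Together with \eqref{eq:lip}, this also shows that the integrands in \eqref{eq:rate} are measurable. Let $\I_K$ be defined as in \eqref{eq:rate}, with $\ell_K$ in place of $\ell$.

We now discretize space. Divide $[0,1]^d$ into $m^d$ equal boxes, indexed by $[m]^d$. For a permuton $\mu$, let $q_m(\mu)$ be the vector of the masses of these boxes. It depends continuously on $\mu$, and it lies in the polytope $\mathcal Q_m$ of probability vectors on $[m]^d$ with uniform marginals. Two permutons with the same vector $q_m$ are at distance at most $d/m$. For $q\in\mathcal Q_m$, let $q^j_t$ be the conditional law on $[m]^{d-1}$ given that the $j$--th coordinate equals $t$.

Two elements of $[m]^{d-1}$ are \vocab{weakly comparable} if one is at most the other in every coordinate, and \vocab{strictly comparable} if one is less than the other in every coordinate. For $y\in([m]^{d-1})^K$, let $G^+(y)$ and $G^-(y)$ be the corresponding graphs on $[K]$, in this order. Set $w^\pm(y)=a(G^\pm(y))/K!$ and
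\[
\I^\pm_{m,K}(q)=\sum_{x\in[m]^d}q(x)\log\big(m^dq(x)\big)+\sum_{j=1}^d\frac1m\sum_{t=1}^mL(q^j_t,w^\pm).
\]
These functions are nonnegative, and they are continuous on $\mathcal Q_m$ by \eqref{eq:lip}.

\begin{proposition}\label{prop:approx}
Let $\mu$ be a $d$-permuton. For each $K$ and each sign, $\I^\pm_{m,K}(q_m(\mu))\to\I_K(\mu)$ as $m\to\infty$ along powers of two. Moreover, $\I_K(\mu)\le\I(\mu)$, and $\I_K(\mu)\to\I(\mu)$ as $K\to\infty$.
\end{proposition}

\begin{proof}
The last sentence follows from \eqref{eq:ellK} and Fatou's lemma.

The first term of $\I^\pm_{m,K}(q_m(\mu))$ is the relative entropy of $\mu$ with respect to Lebesgue measure on the dyadic partition, so it increases to $H(\mu)$. If $H(\mu)=\infty$, we are done. Otherwise $\mu$ has a density. Let $\mu^{(m)}$ be obtained by averaging this density over each box. Then $\mu^{(m)}\to\mu$ in $L^1$, that is,
\begin{equation}\label{eq:L1}
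\int_0^1\big\|(\mu^{(m)})^j_t-\mu^j_t\big\|_{TV}\,dt\longrightarrow0\qquad\text{for each }j .
\end{equation}

View $w^\pm$ as weights on $[0,1]^{d-1}$ that depend only on the boxes containing their arguments. For such a weight, replacing $f$ in \eqref{eq:L} by $\log\EE_p[e^f\mid\text{box}]$ leaves the second integral unchanged and does not decrease the first, by Jensen's inequality. So $L(p,w^\pm)$ equals its discrete version, and
\[
\frac1m\sum_{t=1}^mL\big(q_m(\mu)^j_t,w^\pm\big)=\int_0^1L\big((\mu^{(m)})^j_t,w^\pm\big)\,dt .
\]
We have $w^\pm=w_K$ unless two of the $K$ points have the same box index in some coordinate. For almost every $t$, the slice $\mu^j_t$ has a density, so this event has $(\mu^j_t)^{\otimes K}$-probability tending to zero. By \eqref{eq:lip}, \eqref{eq:L1} and dominated convergence, the last integral tends to $\int_0^1\ell_K(\mu^j_t)\,dt$.
\end{proof}

\section{Encoding posets through windows and frames}\label{sec:comb}

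\subsection{Signatures}

Fix $m$ and $K$, let $n$ be a multiple of $mK$, and let $R$ be a tuple of $d$ linear orders on $[n]$. Cut each order $<_j$ into $m$ consecutive \vocab{slabs} of size $n/m$, and also into $n/K$ consecutive \vocab{windows} of size $K$.

The \vocab{type} $\tau(v)\in[m]^d$ of an element lists the slabs containing it. The empirical law of the types is exactly $q_m(\mu_R)$. Write $\tau_{-j}(v)$ for the type with its $j$--th coordinate removed. A window $W$ of $<_j$ then carries two graphs $G^\pm(W)$, defined from $(\tau_{-j}(v))_{v\in W}$.

\begin{definition}
The \vocab{$\pm$-signature} of $R$ consists of the ordered list of windows of each order $<_j$, together with the orientation that $<_j$ induces on $G^\pm(W)$ for each of its windows $W$.
\end{definition}

\begin{lemma}\label{lem:sig}
Let $P$ be the poset realized by $R$.
\begin{enumerate}[(1)]
\item The $+$-signature of $R$ determines $P$.
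\item The poset $P$ and the ordered lists of windows determine the $-$-signature of $R$.
\end{enumerate}
\end{lemma}

\begin{proof}
The windows determine the types. If $u<_Pv$, then $\tau(u)\le\tau(v)$ in every coordinate. For any pair with this property and any $j$, the two elements either lie in different windows of $<_j$, or are adjacent in $G^+(W)$ for their common window $W$. In both cases the $+$-signature tells us whether $u<_jv$. This proves (1).

If $uv$ is an edge of $G^-(W)$ for a window $W$ of $<_j$, then up to exchanging $u$ and $v$, the types show that $u<_iv$ for all $i\ne j$. So $u<_jv$ if and only if $u<_Pv$. This proves (2).
\end{proof}

To count signatures we use a version of Cram\'er's theorem.

\begin{lemma}\label{lem:words}
Let $w$ be a weight on a finite set $\Sigma$. Let $N$ be a multiple of $K$ and let $p$ be a probability vector on $\Sigma$ such that $Np$ is integral. Cut a uniform word with letter counts $Np$ into consecutive blocks $\xi_1,\dots,\xi_{N/K}$ of length $K$. Then, uniformly in $p$,
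\[
\EE\Big[\prod_iw(\xi_i)\Big]=\exp\Big(-N\,L(p,w)+O\big(\sqrt N\log N\big)\Big).
\]
\end{lemma}

\begin{proof}
We may assume that $p$ has full support. Let $\Psi(f)$ be the expression in braces in \eqref{eq:L}, now for arbitrary $f:\Sigma\to\RR$. Since $w\ge1/K!$, we have $\Psi(f)\to-\infty$ as $\max f-\min f\to\infty$. So $\Psi$ has a maximizer $f$.

Let $Q$ be the probability measure on $\Sigma^K$ proportional to $w(y)\,e^{\sum_if(y_i)}p^{\otimes K}(y)$. Since $\nabla\Psi(f)=0$ and $w$ is symmetric, each coordinate has law $p$ under $Q$. In other words, for $Y_i$ iid with law $p$, the quantity
\[
e^{f(y)}\,\EE\big[w(y,Y_2,\dots,Y_K)\,e^{f(Y_2)+\dots+f(Y_K)}\big]
\]
does not depend on $y$. Hence $\max f-\min f\le\log K!$, and $\Psi(f)=L(p,w)$.

Let $\mathcal T$ be the set of words with letter counts $Np$. On $\mathcal T$ we have the identity $p^{\otimes N}\prod_iw(\xi_i)=e^{-N\Psi(f)}Q^{\otimes N/K}$. Therefore
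\[
\EE\Big[\prod_iw(\xi_i)\Big]=e^{-NL(p,w)}\,\frac{Q^{\otimes N/K}(\mathcal T)}{p^{\otimes N}(\mathcal T)} .
\]
It remains to see that both probabilities are at least $e^{-O(\sqrt N\log N)}$. Under either measure the letter counts have mean $Np$ and variance $O(N)$. So with probability at least $1/2$, the word is within Hamming distance $O(\sqrt N)$ of $\mathcal T$. Changing one letter changes the probability of a word by a factor of at most $N\,K!^2$, and a Hamming ball of radius $O(\sqrt N)$ contains $e^{O(\sqrt N\log N)}$ words. The claim follows.
\end{proof}

\begin{proposition}\label{prop:sig}
Uniformly over $q\in\mathcal Q_m$ with $nq$ integral, the number of $\pm$-signatures of tuples $R$ on $[n]$ with $q_m(\mu_R)=q$ is
\[
n!^d\exp\big(-n\,\I^\pm_{m,K}(q)+o(n)\big).
\]
\end{proposition}

\begin{proof}
There are $n!/\prod_x(nq(x))!$ choices for the map $\tau$. Given $\tau$, the $dm$ slabs can be ordered independently of one another.

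In one slab, we must choose an ordered partition into windows and an acyclic orientation of $G^\pm(W)$ for each window $W$. Each ordered partition comes from $K!^{n/(mK)}$ orderings of the slab. The number of choices is thus $(n/m)!\,\EE\prod_Ww^\pm(W)$, where the expectation is over a uniform ordering of the slab. We evaluate it by \cref{lem:words} with $N=n/m$ and $p=q^j_t$. Finally, Stirling's formula gives
\[
\frac{n!\,(n/m)!^{dm}}{\prod_x(nq(x))!}=n!^d\exp\Big(-n\sum_xq(x)\log\big(m^dq(x)\big)+O(\log n)\Big).\qedhere
\]
\end{proof}

\subsection{Frames}

The next lemma makes the windows visible in the poset.

\begin{lemma}\label{lem:frame}
Let $d\ge2$ and $s\ge1$. Let $R$ be a tuple of $d$ linear orders on a set $V$, each cut into $s$ consecutive (possibly empty) windows. Let $V'$ be a fixed set of $4ds$ new elements. There is a set $\Omega$ of size $s!^{4d^2}$, depending only on $d$ and $V'$, and for each $\omega\in\Omega$ an extension of $R$ to $V\sqcup V'$, with the following property. The poset realized by the extension determines $\omega$, and it determines the window containing each element of $V$ in each order.
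\end{lemma}

\begin{proof}
Fix a partition of $V'$ into classes $V_{g,k}$ of size $s$, indexed by $g\in\mathbb Z/4\mathbb Z$ and $k\in[d]$. Each extended order will consist of four consecutive zones, numbered $1,2,3,4$. Set
\[
(z_0,z_1,z_2,z_3)=(1,2,4,3).
\]
This sequence is chosen so that
\begin{equation}\label{eq:zones}
z_{g+1}\text{ and }z_{g+2}\text{ lie on the same side of }z_g,\qquad\text{for every }g\in\mathbb Z/4\mathbb Z .
\end{equation}

In the order $<_j$, zone $z_{g+1}$ contains the class $V_{g,j}$ and the $d-1$ classes $V_{g+1,k}$ with $k\ne j$. Enumerate each of these $d$ classes arbitrarily, and list the zone in $s$ rounds. Round $i$ consists of the $i$--th element of each class $V_{g+1,k}$, by increasing $k\ne j$, followed by the $i$--th element of $V_{g,j}$. In zone $z_1$, we also place the $i$--th window of $V$ at the start of round $i$. Let $\omega$ be the collection of all $4d^2$ enumerations.

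Take $y\in V_{g,j}$ and $x\in V_{g+1,k}$ with $k\ne j$; if $g=0$, we also allow $x\in V$. In every order other than $<_j$, the element $y$ lies in zone $z_g$, while $x$ lies in zone $z_{g+1}$ or $z_{g+2}$. By \eqref{eq:zones}, all these orders compare $x$ and $y$ in the same way, which depends only on $g$. So $x$ and $y$ are comparable in the poset exactly when $<_j$ compares them in that way too. Hence the poset determines whether $x<_jy$.

The round of $x$ is one plus the number of elements of $V_{g,j}$ before it. The round of $y$ is the number of elements of $V_{g+1,k}$ before it, for any $k\ne j$. So the poset determines all rounds, and thus $\omega$ and the windows.
\end{proof}

\section{The large deviation principle}\label{sec:ldp}

Fix $d\ge2$. For a set $U$ of $d$-permutons, let $A_n(U)$ be the number of posets on $[n]$ that have \emph{some} realizer $R$ with $\mu_R\in U$. Let $A^*_n(U)$ be the number of posets on $[n]$ of dimension at most $d$ such that \emph{every} realizer has its permuton in $U$, after a suitable permutation of its $d$ orders. Clearly $A_n^*(U)\le A_n(U)$.

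\subsection{The upper bound}

\begin{proposition}\label{prop:upper}
If $c<\I(\mu)$, then $\mu$ has an open neighborhood $U$ such that $A_n(U)\le n!^de^{-cn}$ for all large $n$.
\end{proposition}

\begin{proof}
By \cref{prop:approx}, there are $K$, $m$ and $c'>c$ with $\I^+_{m,K}(q_m(\mu))>c'$. By continuity, the same inequality holds on a ball $U'$ around $\mu$. If $mK$ divides $n$, then \cref{lem:sig}(1) and \cref{prop:sig} give
\[
A_n(U')\le(n+1)^{m^d}\,n!^d\,e^{-c'n+o(n)} .
\]

For general $n$, add fewer than $mK$ new elements at the top of all orders to reach a multiple of $mK$. This is injective on posets, moves the permuton by $O(1/n)$, and changes $n!^d$ by a factor $e^{o(n)}$. The claim follows with $U$ the ball of half the radius.
\end{proof}

\subsection{The lower bound}

\begin{proposition}\label{prop:lower}
If $c>\I(\mu)$ and $U$ is a neighborhood of $\mu$, then $A^*_N(U)\ge N!^de^{-cN}$ for all large $N$.
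\end{proposition}

\begin{proof}
Fix a small $\eta>0$. Choose $K$ with $\frac{4d^2}{K}\log\big(e(K+4d)\big)<\eta$. By \cref{prop:approx}, we can then choose $m\ge2$ with
\[
d/m<\eta\qquad\text{and}\qquad\I^-_{m,K}(q_m(\mu))<\I(\mu)+\eta .
\]
Let $n$ be the largest multiple of $mK$ with $n+4dn/K+2d(m-1)\le N$, and put $s=n/K$. Then $N=n+4ds+O(1)$. Since $\mu$ is a limit of $d$-permutations of all sizes, there are $q^{(n)}\in\mathcal Q_m$ with $nq^{(n)}$ integral and $q^{(n)}\to q_m(\mu)$.

\medskip
\noindent\emph{\underline{Step 1}: Constructing the posets.}
For each $-$-signature on $[n]$ with type law $q^{(n)}$, fix one tuple $R$ having it. We call $[n]$ the bulk. Extend $R$ by \cref{lem:frame}, in each of the $s!^{4d^2}$ ways.

Next, for $j\in[d]$ and $t\in[m-1]$, add two markers $\alpha_{j,t}$ and $\beta_{j,t}$. In the order $<_j$, place them between slabs $t$ and $t+1$, with $\beta_{j,t}<_j\alpha_{j,t}$. In every other order, place $\alpha_{j,t}$ before the whole bulk and $\beta_{j,t}$ after the whole bulk. Finally, put the $O(1)$ remaining elements at the top of all orders. Throughout, the labels of the added elements are fixed in advance. We obtain a poset $P$ on $[N]$.

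\medskip
\noindent\emph{\underline{Step 2}: Counting the posets.}
By \cref{lem:frame} and \cref{lem:sig}(2), the poset $P$ determines both the extension and the $-$-signature. By \cref{prop:sig}, the number of posets constructed is at least
\[
\big(n!\,s!^{4d}\big)^d\exp\big(-n(\I(\mu)+\eta)-o(n)\big).
\]
We also have
\[
\frac{(n+4ds)!}{n!\,s!^{4d}}\le\frac{(n+4ds)^{4ds}}{(s/e)^{4ds}}=\big(e(K+4d)\big)^{4dn/K}.
\]
By the choice of $K$, the number of posets is therefore at least $N!^d\exp\big(-N(\I(\mu)+2\eta)-o(N)\big)$.

\medskip
\noindent\emph{\underline{Step 3}: All realizers have the same shape.}
This is the classical argument with standard examples \cite{DM}. Let $R'$ be any realizer of $P$ with $d$ orders. Since $\alpha_{j,t}\not<_P\beta_{j,t}$, some order of $R'$ puts $\beta_{j,t}$ before $\alpha_{j,t}$. We say that this order serves $j$.

By construction, $\alpha_{j,t}<_P\beta_{k,t'}$ whenever $j\ne k$. So no order serves both $j$ and $k$, since it would contain a cycle
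\[
\beta_{j,t}<\alpha_{j,t}<\beta_{k,t'}<\alpha_{k,t'}<\beta_{j,t}.
\]
There are $d$ orders and $d$ indices, so each index is served by exactly one order. After permuting the orders, the $j$--th order of $R'$ thus puts $\beta_{j,t}$ before $\alpha_{j,t}$ for every $t$.

The bulk elements in the first $t$ slabs of $<_j$ are below $\beta_{j,t}$ in $P$, and the other bulk elements are above $\alpha_{j,t}$ in $P$. Hence the restriction of $R'$ to the bulk has the same slabs as $R$, and so the same type law $q^{(n)}$. It follows that
\[
\dist(\mu_{R'},\mu)\le d/m+O_d(1/K)+o(1)\le O_d(\eta)+o(1).
\]
If $\eta$ is small enough, then $\mu_{R'}\in U$ for large $N$, and $\I(\mu)+2\eta<c$. This completes the proof.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of \cref{thm:count,thm:ldp}]
Let $c<\I(\mu)$ and let $U$ be as in \cref{prop:upper}. Applying \cref{prop:lower} to any $\nu\in U$ shows that $\I(\nu)\ge c$. So $\I$ is lower semicontinuous, and by compactness it attains its infimum $\gamma_d$.

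Let $F$ be closed and $U$ be open. We cover the compact set $F$ by finitely many neighborhoods from \cref{prop:upper}, and we apply \cref{prop:lower} at each point of $U$. This gives
\begin{equation}\label{eq:ldp}
\limsup_{n\to\infty}\frac1n\log\frac{A_n(F)}{n!^d}\le-\inf_F\I,\qquad
\liminf_{n\to\infty}\frac1n\log\frac{A^*_n(U)}{n!^d}\ge-\inf_U\I .
\end{equation}
Taking $F$ and $U$ to be the whole space shows that $\frac1n\log(N_d(n)/n!^d)\to-\gamma_d$. The limit is finite by the lower bound in \cref{thm:uniform}, whose proof uses only \cref{lem:frame}. Now \cref{thm:ldp} follows from \eqref{eq:ldp}, because
\[
\PP(\mu_{R_n}\in F)\le\frac{A_n(F)}{N_d(n)}\qquad\text{and}\qquad\PP(\mu_{R_n}\in U)\ge\frac{A_n^*(U)}{d!\,N_d(n)} .
\]

For $d=2$ and $p$ with a density, we have $M_{e^fp}(z)=1-z\int e^fdp$. So $\ell(p)=0$ by Jensen's inequality, and $\gamma_2=H(\Leb)=0$. For $d\ge3$, a permuton with $\I(\mu)=0$ would have $H(\mu)=0$, so it would be Lebesgue measure. But two uniform points of $[0,1]^{d-1}$ are incomparable with positive probability, so $\ell(\Leb)\ge-\frac12\log b_2(\Leb)>0$. Hence $\gamma_d>0$.
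\end{proof}

\section{Bounds that are uniform in the dimension}\label{sec:uniform}

Counting posets through sign patterns of polynomials goes back to Alon and Scheinerman \cite{AS}. To gain the factor $d^{-dn}$, we need a single polynomial of bounded degree for each pair of elements, without increasing the number of free parameters. We get this by using the standard exponential map from orthants to half-spaces (as in \cite{BPS}) and working on a variety.

\begin{proposition}[{\cite{BPR}}]\label{prop:bpr}
Let $Z\subseteq\RR^k$ be a real algebraic set of dimension $k'$, defined by polynomials of degree at most $D$. The number of sign vectors taken on $Z$ by $S$ polynomials of degree at most $D$ is at most
\[
\sum_{i=0}^{k'}\binom Si4^i\,D(2D-1)^{k-1}.
\]
\end{proposition}

\begin{proof}[Proof of \cref{thm:uniform}]
Given a realizer of $P$, set $x_{v,j}=(d+1)^{r_j(v)}$ and $y_{v,j}=(d+1)^{-r_j(v)}$. For $u\ne v$, we have
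\[
u<_Pv\iff\sum_{j=1}^dx_{u,j}\,y_{v,j}<1 .
\]
Indeed, if $u<_Pv$ then each term is at most $1/(d+1)$, and otherwise some term is at least $d+1$. So $P$ is determined by the signs of at most $n^2$ quadratic polynomials at a point of
\[
Z=\{x_{v,j}\,y_{v,j}=1\text{ for all }v,j\}\subseteq\RR^{2dn}.
\]
This set has dimension $dn\le n^2$. By \cref{prop:bpr} with $D=2$,
\[
N_d(n)\le9^{dn}\,4^{dn}\sum_{i\le dn}\binom{n^2}{i}\le\Big(\frac{36e\,n}{d}\Big)^{dn}\le\Big(\frac{98\,n}d\Big)^{dn}.
\]

The lower bound is trivial if $4d>n$. Otherwise, let $s=\lfloor n/(4d)\rfloor\ge n/(8d)$. Apply \cref{lem:frame} to a set $V$ of $n-4ds$ elements, each of which is assigned an arbitrary window in each order. This gives
\[
N_d(n)\ge s!^{4d^2}\,s^{d(n-4ds)}\ge\Big(\frac se\Big)^{dn}\ge\Big(\frac n{22\,d}\Big)^{dn}.
\]
The estimate on $\gamma_d$ follows from \cref{thm:count} and Stirling's formula.
\end{proof}

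\section{The structure of typical posets}\label{sec:typical}

\subsection{Minimizers are not uniform}

The idea is that a new element near the bottom of a poset can be inserted with almost no loss of information. A typical poset must therefore already have many elements there.

\begin{proposition}\label{prop:corner}
Let $\mu$ be a minimizer of $\I$ and let $\eps\in(0,1)$. Then
\[
\mu\big([0,\eps]^d\big)\ge e^{\gamma_d}\prod_{j=1}^d\mu\big(\{x:x_j\le\eps\text{ and }x_i>\eps\text{ for all }i\ne j\}\big).
\]
\end{proposition}

\begin{proof}
Write $\theta_0$ for the left-hand side and $\theta_1,\dots,\theta_d$ for the factors in the product. We may assume that these factors are positive. By \cref{prop:lower} and a diagonal argument, there are families $\mathcal F_n$ of $n!^de^{-\gamma_dn+o(n)}$ posets on $[n]$, each with a chosen realizer, whose permutons converge to $\mu$ uniformly over $\mathcal F_n$.

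Fix $\delta>0$, let $k=\lfloor\delta n\rfloor$, and take a poset in $\mathcal F_n$. Insert a marker $\star$ just after rank $\lfloor\eps n\rfloor$ in every order. There are $(\theta_0+o(1))n$ elements below $\star$ in the poset. Let $T_j$ be the set of elements that precede $\star$ in $<_j$ and in no other order, so that $|T_j|=(\theta_j+o(1))n$.

Now insert $k$ new elements before $\star$ in every order. For a new element $v$ and $u\in T_j$, the relation $v<u$ holds in the poset if and only if $v<_ju$. The poset thus records the position of $v$ relative to $T_j$ in $<_j$, and we obtain at least $\prod_j|T_j|^k$ distinct extensions.

Give $\star$ the label $n+k+1$. Choose which $k$ labels of $[n+k]$ go to the new elements, and relabel the old and the new elements increasingly. The resulting poset and the set of new labels determine all our choices. This set consists of $k$ elements below $\star$, so each poset arises at most $\binom{B+k}{k}$ times, for some $B=(\theta_0+o(1))n$. Since $\binom{n+k}k/\binom{B+k}k\ge(n/(B+k))^k$, we get
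\[
N_d(n+k+1)\ge n!^d\,e^{-\gamma_dn+o(n)}\Big(\frac{n^d\,\theta_1\cdots\theta_d}{\theta_0+\delta}\Big)^{k}.
\]
On the other hand, \cref{thm:count} gives
\[
N_d(n+k+1)\le n!^d\,\big((1+\delta)n\big)^{dk}\,e^{-\gamma_d(n+k)+o(n)} .
\]
Comparing the two bounds yields $(1+\delta)^d(\theta_0+\delta)\ge e^{\gamma_d}\theta_1\cdots\theta_d$. Now let $\delta\to0$.
\end{proof}

\begin{proof}[Proof of \cref{thm:typical}(1)]
For Lebesgue measure, the inequality in \cref{prop:corner} reads $1\ge e^{\gamma_d}(1-\eps)^{d(d-1)}$. Since $\gamma_d>0$, it fails for small $\eps$. So $\I(\Leb)>\gamma_d$.

By \cref{prop:upper} and \cref{thm:count}, Lebesgue measure has a neighborhood $U$ for which $A_n(U)/N_d(n)$ is exponentially small. In contrast, the orders defining the random $d$-order have their permuton in $U$ with probability tending to one.
\end{proof}

\subsection{The proportion of comparable pairs}

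For a $d$-permuton $\mu$, let $\kappa(\mu)=\mu^{\otimes2}(\{(x,y):x\prec y\})$. We will show that permutons with small $\kappa$ are too costly to be minimizers. In this subsection, $C$ denotes an absolute constant that may change from line to line.

We need one geometric input. Let $X\subset\RR^d$ be a set of $M$ points, no two of which share a coordinate. Call a nonempty subset $S\subseteq X$ a \vocab{face} if no point $x\in X$ satisfies $\min S\prec x$, where $\min S$ is the coordinatewise minimum. The faces form the Scarf complex of $X$. It is a subcomplex of the boundary of a simplicial $d$-polytope with at most $M+d$ vertices \cite{BPS}. By the upper bound theorem \cite{McM},
\begin{equation}\label{eq:ubt}
\#\{\text{faces}\}\le2^{d+1}\binom{M+d}{\lfloor d/2\rfloor}.
\end{equation}

Let $\mu$ be a $d$-permuton with a density. For $x\in[0,1]^d$, let $x_{-j}$ be $x$ without its $j$--th coordinate, and set
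\[
\pi(x)=\prod_{j=1}^d\mu^j_{x_j}\big(\{y:y\sim x_{-j}\}\big).
\]

\begin{lemma}\label{lem:pi}
We have $\int\pi\le4^d/d!$. Moreover, suppose that $\kappa(\mu)\le\eps\le1/2$ with $\eps>0$, and let $E=\{x:\mu(\{y:y\sim x\})\le\eps\}$. Then $\int_E\pi\le C^d\eps^{d/4}/d!$.
\end{lemma}

\begin{proof}
Let $Y^1,\dots,Y^d$ be iid with law $\mu$, and let $x^*=(Y^1_1,\dots,Y^d_d)$. The point $x^*$ is uniform in $[0,1]^d$. Given $x^*$, the points $Y^j_{-j}$ are independent with laws $\mu^j_{x^*_j}$. For $A\subseteq[d]$, let $\mathcal E_A$ be the event that
\[
x^*_{-j}\prec Y^j_{-j}\ \text{ for all }j\in A,\qquad Y^j_{-j}\prec x^*_{-j}\ \text{ for all }j\notin A .
\]
Then $\int_B\pi=\sum_A\PP(\mathcal E_A\cap\{x^*\in B\})$ for every Borel set $B$.

On $\mathcal E_A$, for each $j\in A$, the point $Y^j$ has the smallest $j$--th coordinate among $(Y^i)_{i\in A}$. A symmetric statement holds for $A^c$. So among the $|A|!\,(d-|A|)!$ rearrangements of the points within $A$ and within $A^c$, at most one satisfies $\mathcal E_A$. If an event $\mathcal D$ is invariant under these rearrangements, it follows that
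\begin{equation}\label{eq:symm}
\PP(\mathcal E_A\cap\mathcal D)\le\frac{\PP(\mathcal D)}{|A|!\,(d-|A|)!}\le\frac{2^d}{d!}\,\PP(\mathcal D).
\end{equation}
Taking $\mathcal D$ to be the sure event and summing over $A$ proves the first claim. For the second, it suffices to find for each $A$ an invariant event $\mathcal D\supseteq\mathcal E_A\cap\{x^*\in E\}$ with $\PP(\mathcal D)\le C^d\eps^{d/4}$. Write $k=|A|$.

\medskip
\noindent\emph{\underline{Case 1}: $d/4\le k\le3d/4$.}
Let $\mathcal D$ be the event that $Y^i\prec Y^j$ for all $i\notin A$ and $j\in A$. It contains $\mathcal E_A$. By considering $\min(k,d-k)$ disjoint such pairs, we get $\PP(\mathcal D)\le\kappa(\mu)^{d/4}\le\eps^{d/4}$.

\medskip
\noindent\emph{\underline{Case 2}: $k>3d/4$.}
Let $S=\{Y^j:j\in A\}$. Let $\mathcal D$ be the event that no point $y\in S$ satisfies $\min S\prec y$, and that $\mu(\{y:\min S\prec y\})\le\eps$. On $\mathcal E_A$, each point of $S$ attains the minimum in some coordinate, and $\min S\ge x^*$ in every coordinate. So $\mathcal D$ contains $\mathcal E_A\cap\{x^*\in E\}$.

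We bound $\PP(\mathcal D)$ by the sampling argument of Clarkson and Shor \cite{CS}. Among $M=\lceil d/\eps\rceil$ iid points with law $\mu$, each $k$-subset is a face with probability at least $\PP(\mathcal D)(1-\eps)^M$. By \eqref{eq:ubt},
\[
\binom Mk\,\PP(\mathcal D)\,(1-\eps)^M\le2^{d+1}\binom{M+d}{\lfloor d/2\rfloor}\le C^d\eps^{-d/2}.
\]
Since $\binom Mk\ge\eps^{-k}$ and $(1-\eps)^M\ge e^{-4d}$, we conclude that $\PP(\mathcal D)\le C^d\eps^{k-d/2}\le C^d\eps^{d/4}$.

\medskip
The case $k<d/4$ is symmetric to Case 2, using $A^c$ and coordinatewise maxima.
\end{proof}

\begin{proof}[Proof of \cref{thm:typical}(2)]
Let $\mu$ be a minimizer, and suppose that $\kappa(\mu)\le\eps/4$ for some $\eps\in(0,1/2]$. Let $E$ be as in \cref{lem:pi}. Since $\int\mu(\{y:y\sim x\})\,\mu(dx)=2\kappa(\mu)$, Markov's inequality gives $\mu(E)\ge1/2$. Let $g$ be equal to $\eps^{-d/4}$ on $E$ and to $1$ elsewhere.

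We apply \cref{lem:degree} to each slice, then Jensen's inequality, and then \cref{lem:pi}:
\begin{align*}
\gamma_d=\I(\mu)&\ge\int\mu\log\frac\mu\pi-d\\
&\ge\int\mu\log g-\log\int g\,\pi-d\\
&\ge\frac d8\log\frac1\eps+\log d!-Cd .
\end{align*}
By \cref{thm:uniform}, we also have $\gamma_d\le\log d!+Cd$. This is a contradiction once $\eps$ is smaller than an absolute constant. Fix such an $\eps$.

The function $\kappa$ is half of a pattern frequency, so $F=\{\kappa\le\eps/4\}$ is closed. We have just shown that $F$ contains no minimizer, so $\inf_F\I>\gamma_d$. By \cref{thm:ldp}, the event $\mu_{R_n}\in F$ has exponentially small probability. Finally, the number of comparable pairs of $P_{d,n}$ is $(\kappa(\mu_{R_n})+O(1/n))\,n^2$. This proves the claim with $c=\eps/5$.
\end{proof}

\begin{thebibliography}{BDFKM26}
\small
\bibitem[AS88]{AS} N.~Alon and E.~R.~Scheinerman. Degrees of freedom versus dimension for containment orders. \emph{Order} 5 (1988).
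\bibitem[BPR05]{BPR} S.~Basu, R.~Pollack and M.-F.~Roy. On the Betti numbers of sign conditions. \emph{Proc. Amer. Math. Soc.} 133 (2005).
\bibitem[BPS98]{BPS} D.~Bayer, I.~Peeva and B.~Sturmfels. Monomial resolutions. \emph{Math. Res. Lett.} 5 (1998).
\bibitem[BFW26]{BFW} J.~Borga, V.~F\'eray and P.~Winkler. Permutons. arXiv:2611.12104.
\bibitem[BL24]{BL} J.~Borga and A.~Lin. High-dimensional permutons: theory and applications. arXiv:2412.19730.
\bibitem[Bri93]{Bri} G.~Brightwell. Models of random partial orders. In \emph{Surveys in Combinatorics 1993}, Cambridge University Press.
\bibitem[BK11]{BK} G.~Brightwell and M.~T.~Keller. Asymptotic enumeration of labelled interval orders. Preprint (2011).
\bibitem[BDFKM26]{BDFKM} T.~Budzinski, V.~Dubach, V.~F\'eray, M.~S.~Kammoun and M.~Ma\"ida. Large deviation principles for pattern-avoiding permutations, and limit shapes for constrained Mallows permutations. arXiv:2604.23751.
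\bibitem[CF69]{CF} P.~Cartier and D.~Foata. \emph{Probl\`emes combinatoires de commutation et r\'earrangements}. Lecture Notes in Mathematics 85, Springer, 1969.
\bibitem[CS89]{CS} K.~L.~Clarkson and P.~W.~Shor. Applications of random sampling in computational geometry, II. \emph{Discrete Comput. Geom.} 4 (1989).
\bibitem[DM41]{DM} B.~Dushnik and E.~W.~Miller. Partially ordered sets. \emph{Amer. J. Math.} 63 (1941).
\bibitem[ES88]{ES} M.~El-Zahar and N.~W.~Sauer. Asymptotic enumeration of two-dimensional posets. \emph{Order} 5 (1988).
\bibitem[EP26]{EP} A.~Elvey Price and M.~Park. The limit shape of uniform random antichains in $[0,1]^d$. arXiv:2611.30371.
\bibitem[EKT91]{EKT} P.~Erd\H os, H.~A.~Kierstead and W.~T.~Trotter. The dimension of random ordered sets. \emph{Random Structures Algorithms} 2 (1991).
\bibitem[KKRW20]{KKRW} R.~Kenyon, D.~Kr\'al', C.~Radin and P.~Winkler. Permutations with fixed pattern densities. \emph{Random Structures Algorithms} 56 (2020).
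\bibitem[KR75]{KR} D.~J.~Kleitman and B.~L.~Rothschild. Asymptotic enumeration of partial orders on a finite set. \emph{Trans. Amer. Math. Soc.} 205 (1975).
\bibitem[KP86]{KP} R.~Koteck\'y and D.~Preiss. Cluster expansion for abstract polymer models. \emph{Comm. Math. Phys.} 103 (1986).
\bibitem[MM14]{MM} C.~McDiarmid and T.~M\"uller. The number of disk graphs. \emph{European J. Combin.} 35 (2014).
\bibitem[McM70]{McM} P.~McMullen. The maximum numbers of faces of a convex polytope. \emph{Mathematika} 17 (1970).
\bibitem[Muk16]{Muk} S.~Mukherjee. Estimation in exponential families on permutations. \emph{Ann. Statist.} 44 (2016).
\bibitem[Sau21]{Sau} L.~Sauermann. On the speed of algebraically defined graph classes. \emph{Adv. Math.} 380 (2021).
\bibitem[Sch89]{Sch} W.~Schnyder. Planar graphs and poset dimension. \emph{Order} 5 (1989).
\bibitem[Sta73]{Sta} R.~P.~Stanley. Acyclic orientations of graphs. \emph{Discrete Math.} 5 (1973).
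\bibitem[Tra08]{Tra} J.~Trashorras. Large deviations for symmetrised empirical measures. \emph{J. Theoret. Probab.} 21 (2008).
\bibitem[Whi32]{Whi} H.~Whitney. A logical expansion in mathematics. \emph{Bull. Amer. Math. Soc.} 38 (1932).
\bibitem[Win85]{Win85} P.~Winkler. Random orders. \emph{Order} 1 (1985).
\bibitem[Win91]{Win91} P.~Winkler. Random orders of dimension 2. \emph{Order} 7 (1991).
\bibitem[Zag01]{Zag} D.~Zagier. Vassiliev invariants and a strange identity related to the Dedekind eta-function. \emph{Topology} 40 (2001).
\end{thebibliography}

\end{document}
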